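\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\mathop{\mathrm{lk}}\nolimits}
\numberwithin{equation}{section}

\title{Homogeneous knots which are not alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kauffman's alternative links and Cromwell's homogeneous links both
contain the alternating links and the positive links, and every
alternative link is homogeneous.
We show that the converse is false, which answers a question of
Abe and Tagami and of Siegert.
The least genus of a homogeneous knot which is not alternative is three.
We also answer a second question of Abe and Tagami by giving infinitely
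many almost positive knots which are not pseudo-alternating.
\end{abstract}

\section{Introduction}

In \cite{Kauffman}, Kauffman introduced alternative links in order to
treat alternating links and positive links at the same time.
The Seifert circles of an oriented diagram cut $S^2$ into regions,
called \textit{spaces}, and the diagram is \textit{alternative} if
any two crossings in the same space have the same sign.
Cromwell \cite{Cromwell} later defined \textit{homogeneous} diagrams
by imposing this condition only on each block of the Seifert graph.
A link is alternative (resp.~homogeneous) if it has such a diagram.
Together with the pseudo-alternating links of Mayland and Murasugi
\cite{MM} (see Section \ref{section:almost}), these classes satisfy
\begin{equation}\label{eq:classes}
\{\text{alternative}\}\subset\{\text{homogeneous}\}
\subset\{\text{pseudo-alternating}\}.
\end{equation}
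Kauffman conjectured that the first class and the last class coincide.

All links in this paper are oriented and non-split. Let $\beta(L)$ be
the least first Betti number of a connected Seifert surface of $L$.
Silvero \cite{Silvero} proved Kauffman's conjecture for $\beta(L)\le 2$
and disproved it in general. Infinitely many further counterexamples
were given by Abe and Tagami \cite{AT}.
All of these are pseudo-alternating links which are not homogeneous,
so they concern the second inclusion in (\ref{eq:classes}).
Abe and Tagami \cite[Section 7]{AT} and Siegert
\cite[Question 1]{Siegert} asked whether the first inclusion is an equality.

It is easy to draw a homogeneous diagram which is not alternative.
However, the link may have another diagram which is alternative,
as happens for the knot $9_{43}$ (see \cite{Silvero}).
Moreover, the usual obstructions to being alternative are
obstructions to being homogeneous.
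Our main result separates the two classes.

\begin{theorem}\label{theorem:main}
For each $r\ge 4$, there are infinitely many homogeneous links $L$
with $\beta(L)=r$ such that no alternative link has the same
HOMFLYPT polynomial as $L$. If $r$ is even and $r\ge 6$,
these links are knots of genus $r/2$.
\end{theorem}

The links are given explicitly in Section \ref{section:examples}.
The top coefficient of the HOMFLYPT polynomial of a homogeneous diagram
is governed by the Hilbert series of the edge ring of its Seifert graph.
From this series we recover a basis of cycles in
\textit{any} homogeneous diagram of $L$.
The Alexander polynomial then tells us how these cycles link each other,
and we find that an alternative diagram cannot carry them.

The bounds on $r$ in Theorem \ref{theorem:main} cannot be improved.

\begin{theorem}\label{theorem:small}
Let $L$ be a homogeneous link. Suppose that $\beta(L)\le 3$, or that
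$\beta(L)=4$ and $L$ does not have exactly three components.
Then $L$ is alternative.
\end{theorem}

Combining the two theorems, we have the following.

\begin{corollary}\label{corollary:genus}
There is a homogeneous knot of genus $g$ which is not alternative
if and only if $g\ge 3$.
\end{corollary}

Silvero \cite{Silvero} pointed out that the definition of a homogeneous
knot in Stoimenow's study of genus two knots \cite{Stoimenow}
is really that of an alternative knot.
By Corollary \ref{corollary:genus}, the two definitions agree in the
genus considered there, and differ in every higher genus.

A link is \textit{almost positive} if it is not positive and has a diagram
with exactly one negative crossing.
Abe and Tagami \cite{AT} proved that such a link is never homogeneous,
and asked, again in \cite[Section 7]{AT}, whether it is always
pseudo-alternating. The answer to this question is also negative.

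\begin{theorem}\label{theorem:almost}
There are infinitely many almost positive knots of genus two
which are not pseudo-alternating.
\end{theorem}

The rest of the paper is arranged as follows.
In Section \ref{section:form}, we describe the Seifert form on cycles
of a Seifert graph.
In Section \ref{section:cycles}, we find cycles from the HOMFLYPT polynomial.
Theorems \ref{theorem:main}, \ref{theorem:small} and \ref{theorem:almost}
are proved in Sections \ref{section:examples}, \ref{section:small} and
\ref{section:almost}, respectively.

\section{The Seifert form of a homogeneous diagram}
\label{section:form}

Let $D\subset S^2$ be a connected diagram. We draw $D$ as its Seifert circles
together with one signed arc for each crossing, and we call the
endpoints of these arcs \textit{feet}.
The \textit{Seifert graph} $G(D)$ has the circles as vertices and the arcs
as edges. It is bipartite and may have multiple edges.
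A \textit{cycle} is a closed path without repeated vertices, and a
\textit{block} is a maximal connected subgraph without a cut vertex.
The diagram $D$ is homogeneous if the edges of each block have a common
sign. Equivalently, no cycle has edges of both signs
\cite[Lemma 3.3]{Abe}. We may therefore speak of the sign of a cycle in
a homogeneous diagram.

Each Seifert circle separates $S^2$. Hence the spaces are the vertices of a
tree whose edges are the Seifert circles, and each cycle and each block
of $G(D)$ lies in one space.
The arcs in a space $X$ form a connected plane graph, once we collapse
each circle of $\partial X$, together with the disk it bounds away from $X$,
to a point. They give a surface $F_X$ which lies in $S^2$ except for
a half twist in each band.
The surface $F(D)$ given by Seifert's algorithm is an iterated Murasugi sum
of the surfaces $F_X$ along Seifert disks.
If $D$ is a homogeneous diagram of $L$, then $\beta(L)=b_1(G(D))$,
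and this is the degree of the Conway polynomial of $L$ \cite{Cromwell}.

We identify $H_1(G(D))$ with $H_1(F(D))$ and write $V(a,b)=\lk(a,b^{+})$
for the Seifert form.
Two cycles $a$ and $b$ are \textit{linked} if $V(a,b)$ or $V(b,a)$ is non-zero.
We write $a\to b$ if $V(a,b)=\pm1$ and $V(b,a)=0$.
The following facts are standard (compare \cite{Manchon}).
We include a proof since the directions of the arrows will matter.

\begin{lemma}\label{lemma:form}
Let $a$ and $b$ be distinct cycles of a homogeneous diagram.\\
$(1)$ If $a$ has length $2n$ and sign $\varepsilon$,
then $V(a,a)=-\varepsilon n$.\\
$(2)$ Suppose that $a$ and $b$ lie in different spaces.
They are linked if and only if they pass through a common Seifert circle $C$
and their feet alternate on $C$. In that case $a\to b$ or $b\to a$,
and the direction depends only on the side of $C$ on which $a$ lies.\\
$(3)$ If $a$ and $b$ lie in one space and have at most one point in common,
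then they are not linked.\\
$(4)$ Suppose that $a$ and $b$ lie in one space $X$ and that $a\cap b$ is
a single edge $e$. Let $C$ be an end of $e$. Then $a\to b$ or $b\to a$.
For given $X$, $C$ and sign of $e$, one direction occurs when $a$ lies to the
left of $b$ as we leave $C$ along $e$, and the other occurs when $a$ lies
to the right.
\end{lemma}

\begin{proof}
(1) A neighborhood of $a$ in $F(D)$ is an unknotted annulus with $2n$
half twists of the same sign.

(2) Take a Seifert circle $C$ which separates the two spaces.
Then $F(D)$ is a Murasugi sum $F_1*F_2$ along the disk of $C$, with $a$ and $b$
in different summands. We can number the summands so that $V(x,y)=0$ for
all $x\in H_1(F_1)$ and $y\in H_1(F_2)$.
Then $V(y,x)$ is, up to a fixed sign, the intersection number of $x$ and $y$.
The curves $a$ and $b$ can meet only in the disk of $C$, and the claim follows.

(3) The cycles do not cross in the plane graph, so they can be drawn on $F_X$
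with disjoint projections.

(4) The arc $a-e$ misses $b$, so it lies on one side of $b$.
Draw $a$ and $b$ on $F_X$ along the two halves of the band $e$, so that they
are disjoint in the disk at the other end of $e$.
The half twist exchanges the two halves, so the curves meet once in the disk
of $C$. Their projections cross only at this point and in the band.
Thus $a\cup b^{+}$ and $a^{+}\cup b$ have diagrams with two crossings between
the components, and these diagrams differ exactly at the crossing in the disk.
Hence one linking number is $\pm1$ and the other is $0$.
Exchanging the sides of $a$ and $b$ changes which curve passes over the other
in the band, and so exchanges the two cases.
\end{proof}

\section{The HOMFLYPT polynomial and cycles of the Seifert graph}
\label{section:cycles}

Let $G$ be a bipartite graph with edge set $E$, and let $R=\Q[x_e: e\in E]$,
where $\deg x_e=1$. Take a variable $y_u$ for each vertex $u$, and let
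$J(G)$ be the kernel of the homomorphism which sends $x_e$ to $y_uy_w$
for $e=uw$. The domain $R/J(G)$ is the \textit{edge ring} of $G$.
For a cycle $\gamma=e_1e_2\cdots e_{2n}$, put
\[ f_\gamma=x_{e_1}x_{e_3}\cdots x_{e_{2n-1}}-x_{e_2}x_{e_4}\cdots x_{e_{2n}}.\]
These binomials generate $J(G)$ \cite{Villarreal}.
If $G$ is connected and has $\nu$ vertices, the Hilbert series of the edge ring
has the form
\[ \frac{I_G(x)}{(1-x)^{\nu-1}}. \]
The edge ring counts the lattice points in the dilates of the root polytope
of $G$, and so $I_G$ is the \textit{interior polynomial} of $G$ by a theorem of
K\'alm\'an and Postnikov \cite{KP}.
It has non-negative integer coefficients and constant term $1$.
Since every cycle lies in a block, $I_G$ is the product of the
polynomials $I_B$ over the blocks $B$ of $G$.

\begin{example}\label{example:cycle}
If $G$ is a cycle of length $2n$, then $J(G)$ is generated by one element
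of degree $n$. Hence $I_G=[n]$, where $[n]=1+x+\cdots+x^{n-1}$.
If $G$ is any connected bipartite graph without multiple edges, then
the coefficient of $x$ in $I_G$ is $|E|-\nu+1=b_1(G)$.
\end{example}

The HOMFLYPT polynomial $P(v,z)$ is normalized by
$v^{-1}P_{+}-vP_{-}=zP_{0}$ and $P(\text{unknot})=1$.
The next theorem is due to K\'alm\'an, Murakami and Postnikov for a single
block. The general case follows from the theorem of Murasugi and Przytycki
that the top coefficient is multiplicative under $*$-products.

\begin{theorem}[\cite{KM}, \cite{KP} and \cite{MP}]\label{theorem:top}
Let $D$ be a connected homogeneous diagram and $r=b_1(G(D))$.
Let $I_{+}$ (resp.~$I_{-}$) be the product of the interior polynomials of
the positive (resp.~negative) blocks of $G(D)$.
Then $P_D$ has degree $r$ in $z$, and the coefficient of $z^r$ is
$\pm v^{m}I_{+}(v^2)I_{-}(v^{-2})$ for some integer $m$.
\end{theorem}

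We first remove the dependence on signs in the case which we need.

\begin{lemma}\label{lemma:unsigned}
Let $D$ be a connected homogeneous diagram each of whose blocks is a cycle,
and let $2n_1,\dots,2n_r$ be their lengths.
Let $D'$ be a homogeneous diagram with $P_{D'}=P_D$.
Then $G=G(D')$ is connected, $b_1(G)=r$ and $I_G=[n_1]\cdots[n_r]$.
\end{lemma}

\begin{proof}
The Conway polynomial $P_D(1,z)$ is non-zero, so $D'$ is connected.
Theorem \ref{theorem:top} gives $b_1(G)=r$.
Let $I_{\pm}$ be the polynomials of that theorem for $D'$, and put
$I_{-}^{*}(x)=x^{\deg I_{-}}I_{-}(1/x)$.
Each $[n_i]$ is palindromic, so comparing the coefficients of $z^r$ gives
$I_{+}I_{-}^{*}=[n_1]\cdots[n_r]$.
Thus the monic polynomial $I_{-}^{*}$ is a product of cyclotomic polynomials
other than $x-1$. It is therefore palindromic, and $I_{-}^{*}=I_{-}$.
\end{proof}

The following lemma is the main step.
Bipartite graphs whose edge rings are complete intersections are known to be
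built from cycles in a similar way (see \cite{GRV}).
Here only the Hilbert series is assumed to be known.

\begin{lemma}\label{lemma:cycles}
Let $n_1,\dots,n_r$ be integers with $n_1\ge2$ and
$n_{k+1}>2(n_1+\cdots+n_k)$ for $1\le k<r$.
Let $G$ be a connected bipartite graph with $b_1(G)=r$ and
$I_G=[n_1]\cdots[n_r]$.
Then $G$ has cycles $\gamma_1,\dots,\gamma_r$ with the following properties,
where $G_k=\gamma_1\cup\cdots\cup\gamma_k$.\\
$(1)$ The length of $\gamma_k$ is $2n_k$, and the cycles form a basis
of $H_1(G;\Z)$.\\
$(2)$ If $\gamma_{k+1}$ meets a component of $G_k$, then it meets it in a path,
possibly a single vertex. This path has at most one edge in each block
of $G_k$.\\
$(3)$ For $j\ne k$, the intersection $\gamma_j\cap\gamma_k$ is empty,
a vertex or an edge.
\end{lemma}

\begin{proof}
Put $J=J(G)$, $s_k=n_1+\cdots+n_k$ and $n_{r+1}=\infty$.
By assumption, the Hilbert series of $R/J$ is $H_r$, where
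\[ H_k=\frac{(1-x^{n_1})\cdots(1-x^{n_k})}{(1-x)^{|E|}}. \]
We choose cycles $\gamma_k$ of length $2n_k$ inductively so that the ideal
$J_k=(f_{\gamma_1},\dots,f_{\gamma_k})$ of $R$ satisfies
\[ J_k=J(G_k)R \qquad\text{and}\qquad R/J_k \text{ has Hilbert series } H_k. \]
We start with $G_0=\emptyset$ and $J_0=0$.
These two conditions have the following consequences.
\begin{enumerate}
\item[(a)] The ideals $J_k\subset J$ agree in all degrees less than $n_{k+1}$.
If $k<r$, they differ in degree $n_{k+1}$.
This follows from the second condition alone.
\item[(b)] If $\delta$ is a cycle with $f_\delta\in J_k$, then $\delta\subset G_k$.
Indeed, $J_k$ is homogeneous with respect to each variable $x_e$ with
$e\not\subset G_k$, and it contains no monomial.
So the two monomials of $f_\delta$ have the same degree in each such variable.
They are coprime, so this degree is zero.
\end{enumerate}
In particular, every cycle of length less than $2n_{k+1}$ lies in $G_k$.
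For $k=0$, this says that $G$ has no multiple edges.

Let $k<r$. By (a), there is a cycle $\gamma=\gamma_{k+1}$ of length $2n_{k+1}$
with $f_\gamma\notin J_k$. Then $\gamma\not\subset G_k$.
The ideal $J_k=J(G_k)R$ is prime, so $f_\gamma$ is not a zero divisor
modulo $J_k$, and $R/J_{k+1}$ has Hilbert series $H_{k+1}$.
Every cycle of $G_{k+1}$ has length at most $2s_{k+1}<2n_{k+2}$,
so its binomial lies in $J_{k+1}$ by (a).
Hence $J_{k+1}=J(G_{k+1})R$, and the induction continues.

We prove (2). Let $Z$ be a component of $G_k$, and suppose that
$\gamma\cap Z$ is disconnected.
A shortest path $W\subset Z$ between two different components of $\gamma\cap Z$
meets $\gamma$ only at its ends, and has length $|W|\le 2s_k$.
These ends divide $\gamma$ into two arcs, neither of which lies in $G_k$.
Each arc forms with $W$ a cycle which is not contained in $G_k$, and which
therefore has length at least $2n_{k+1}$.
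Adding the two lengths gives $2n_{k+1}+2|W|\ge 4n_{k+1}$.
This contradicts $n_{k+1}>2s_k$.
Hence $Q=\gamma\cap Z$ is connected, and it is a path if it is non-empty.

A path meets a block in a connected subgraph.
So if $Q$ has two edges in a block $B$ of $G_k$, it has two consecutive
edges in $B$. Let $w$ be the vertex between them.
Since $B-w$ is connected, the ends of $Q$ are joined by a path in $Z-w$.
Replacing $Q$ by this path changes $\gamma$ into a cycle
$\delta\subset G_{k+1}$ which misses $w$ and is not contained in $G_k$.
We have $f_\delta\in J_{k+1}$. Now set $x_e=0$ for all edges $e$ at $w$.
This fixes the binomial of a cycle which misses $w$, and kills the binomial of
a cycle through $w$. In particular, it fixes $f_\delta$ and kills $f_\gamma$.
Hence $f_\delta\in J_k$, which contradicts (b). This proves (2).

By (2) and the Mayer--Vietoris sequence,
$H_1(G_{k+1})=H_1(G_k)\oplus\Z[\gamma_{k+1}]$.
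Since $G_r$ contains every cycle of $G$, we obtain (1).

For (3), let $j<k$. The cycle $\gamma_j$ lies in a block of $G_{k-1}$,
so by (2), $\gamma_j\cap\gamma_k$ is contained in a single edge.
It remains to see that no edge outside $\gamma_j$ joins two vertices of $\gamma_j$.
Such an edge would divide $\gamma_j$ into two cycles, each of length at least $4$,
with total length $2n_j+2$.
Both would be shorter than $\gamma_j$ and would lie in $G_{j-1}$.
This is impossible because $\gamma_j\not\subset G_{j-1}$.
\end{proof}

\section{Homogeneous links which are not alternative}
\label{section:examples}

Fix $r\ge4$ and an integer $N>2\cdot r!$, and put
\[ n_i=N^{2^{i-1}}\qquad(i=1,\dots,r). \]
These numbers satisfy the assumption of Lemma \ref{lemma:cycles}.

Take an oriented circle $C_0\subset S^2$ and four chords $1,2,3,4$
whose feet appear on $C_0$ in the cyclic order
\[ 1\ 2\ 3\ 4\ 2\ 1\ 4\ 3. \]
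Chords $1$ and $2$ are drawn inside $C_0$, and chords $3$ and $4$ outside.
To \textit{attach} a new chord to an old one means to draw it on the other side
of $C_0$, with its two feet immediately before and after one foot of the
old chord. Attach chord $5$ to chord $1$, chord $6$ to chord $3$,
and chord $k$ to chord $k-1$ for $k\ge7$, stopping when there are $r$ chords.

Replace chord $i$ by a chain of $2n_i$ arcs and $2n_i-1$ small circles.
Give the arcs of chord $4$ the sign $-$, and all other arcs the sign $+$.
Each chain has even length, so the circles can be oriented to be the Seifert
circles of a diagram. We denote this diagram by $D=D(r,N)$.
The blocks of $G(D)$ are $r$ cycles through $C_0$, one for each chord.
Hence $D$ is homogeneous.

\begin{example}\label{example:knot}
For $r=6$, the feet appear in the order
\[ 5\ 1\ 5\ 2\ 6\ 3\ 6\ 4\ 2\ 1\ 4\ 3, \]
with chords $1,2,6$ inside and chords $3,4,5$ outside.
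The pairs of chords whose feet alternate are $13$, $14$, $23$, $24$, $15$
and $36$. There is exactly one way to divide the six chords into three of
these pairs, namely $15$, $24$, $36$.
So the intersection form of $F(D)$ has Pfaffian $\pm1$,
and $D$ represents a knot of genus three.
For even $r>6$, the same argument applies with the additional pairs
$(7,8),\dots,(r-1,r)$.
\end{example}

We regard the off-diagonal part of the Alexander matrix as a separate object.
For cycles $\gamma_1,\dots,\gamma_r$, let $M$ be the matrix with $M_{ii}=0$ and
\[ M_{ij}=tV(\gamma_i,\gamma_j)-V(\gamma_j,\gamma_i)\qquad(i\ne j). \]
Thus, if $\gamma_i\to\gamma_j$, then $M_{ij}=\pm t$ and $M_{ji}=\mp1$.
For $U\subset\{1,\dots,r\}$, let $\mu_U$ be the principal minor of $M$ on $U$,
with $\mu_\emptyset=1$, and let $\varepsilon_U$ be the product of the signs of
the cycles $\gamma_i$ with $i\in U$.

From now on, $M$, $\mu_U$ and $\varepsilon_U$ refer to the blocks of $G(D)$.
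Let $D'$ be any homogeneous diagram with $P_{D'}=P_D$.
By Lemma \ref{lemma:unsigned}, we can apply Lemma \ref{lemma:cycles} to $G(D')$.
We write $M'$, $\mu'_U$ and $\varepsilon'_U$ for the data of the resulting cycles.

\begin{proposition}\label{proposition:minors}
We have $\varepsilon'_U\mu'_U=\varepsilon_U\mu_U$ for every
$U\subset\{1,\dots,r\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:form} and Lemma \ref{lemma:cycles} (3), the entries of
$M$ and $M'$ belong to $\{0,\pm1,\pm t\}$.
By Lemma \ref{lemma:form} (1), the Seifert matrix $V$ of $D$ satisfies
\begin{equation}\label{eq:expansion}
\det(tV-V^{T})=\sum_{S\subset\{1,\dots,r\}}
(1-t)^{|S|}\,\varepsilon_S\,\mu_{S^{c}}\prod_{i\in S}n_i .
\end{equation}
The same formula holds for $D'$, with $\varepsilon'$ and $\mu'$.
The two determinants are equal, since both are determined by $r$ and the
Conway polynomial.

The products $\prod_{i\in S}n_i$ are distinct powers of $N$.
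Each coefficient of $(1-t)^{|S|}\mu_{S^c}$ or $(1-t)^{|S|}\mu'_{S^c}$ has absolute
value at most $2^{|S|}(r-|S|)!\le r!$.
A relation $\sum_j c_jN^j=0$ with integers $|c_j|<N$ is trivial, and $N>2\cdot r!$.
Applying this to each power of $t$ in (\ref{eq:expansion}) gives
$\varepsilon'_S\mu'_{S^c}=\varepsilon_S\mu_{S^c}$ for every $S$.
The case $S=\{1,\dots,r\}$ shows that the product of all the signs is the same
for $D$ and $D'$. Dividing by this product, we obtain the statement for $U=S^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The link represented by $D(r,N)$ is homogeneous with $\beta=r$.
It is a knot for even $r\ge6$ by Example \ref{example:knot}.
The leading coefficient of its Conway polynomial is $\pm n_1\cdots n_r$,
so different values of $N$ give different links.

Suppose that $D'$ is an alternative diagram with $P_{D'}=P_D$.
Let $a,b,c,d$ be the cycles $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ of $D'$.
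A minor $\mu_{\{i,j\}}$ or $\mu'_{\{i,j\}}$ equals $t$ if the two cycles are linked,
and $0$ otherwise. Hence Proposition \ref{proposition:minors} shows that
\begin{itemize}
\item each of $a,b$ is linked with each of $c,d$, while $a$ is not linked
with $b$ and $c$ is not linked with $d$;
\item $a$, $b$ and $c$ have the same sign, and $d$ has the opposite sign.
\end{itemize}
In $D$, chords $1$ and $2$ are parallel and lie on the same side of $C_0$.
So, for suitable orientations, $M_{1j}=M_{2j}$ for $j=3,4$, and also
$M_{12}=M_{21}=0$. Hence $\mu_{\{1,2,3,4\}}=0$, and therefore
\begin{equation}\label{eq:vanish}
0=\mu'_{\{1,2,3,4\}}
=(M'_{13}M'_{24}-M'_{14}M'_{23})(M'_{31}M'_{42}-M'_{41}M'_{32}).
\end{equation}
We show that neither factor can vanish.

\medskip
\noindent\textit{Step 1. The cycles $a,b,c$ lie in one space.}
Let $X_a,X_b,X_c,X_d$ be the spaces which contain the four cycles.
Since $D'$ is alternative, $X_d$ is different from the other three.
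By Lemma \ref{lemma:form} (2), both $X_a$ and $X_b$ are adjacent to $X_d$,
and $X_c$ is equal or adjacent to each of $X_a$ and $X_b$.
The spaces form a tree, so $X_a=X_b$. Call this space $X$,
and let $C$ be the Seifert circle between $X$ and $X_d$.
Both $a$ and $b$ pass through $C$. They are not linked, so
Lemma \ref{lemma:cycles} (3) and Lemma \ref{lemma:form} (4) give $a\cap b=\{C\}$.
If $X_c\neq X$, then the circle between $X_c$ and $X$ lies on both $a$ and $b$.
It is then $C$, and $X_c=X_d$, which is false. Hence $X_c=X$.

\medskip
\noindent\textit{Step 2. The cycles $a$ and $b$ lie on the same side of $c$.}
Since $c$ is linked with $a$ and $b$, it shares an edge $e_1$ with $a$
and an edge $e_2$ with $b$.
The graph $G_2=a\cup b$ is connected, and its blocks are $a$ and $b$.
By Lemma \ref{lemma:cycles} (2), $c\cap G_2$ is the path $e_1e_2$,
whose middle vertex is $C$.
Let $e'_1$ and $e'_2$ be the other edges of $a$ and $b$ at $C$.

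The two feet of $d$ divide $C$ into two arcs.
As $c$ and $d$ are not linked, the feet of $e_1$ and $e_2$ lie on the same arc.
As $d$ is linked with $a$ and $b$, the feet of $e'_1$ and $e'_2$ lie on the
other arc. Therefore $e'_1$ and $e'_2$ leave $C$ on the same side of $c$
in the plane graph of $X$.

\medskip
\noindent\textit{Step 3. The directions of the arrows.}
Leaving $C$ along $e_1$ and leaving $C$ along $e_2$ are opposite directions
on $c$. By Step 2, in one case we see the other cycle to the left of $c$,
and in the other case to the right.
By Lemma \ref{lemma:form} (4), exactly one of $a\to c$ and $b\to c$ holds.
On the other hand, $a$ and $b$ lie on the same side of $C$.
By Lemma \ref{lemma:form} (2), $a\to d$ holds if and only if $b\to d$ holds.

Thus the monomials $M'_{13}$ and $M'_{23}$ have different degrees in $t$,
while $M'_{14}$ and $M'_{24}$ have the same degree.
The same is true for the transposed entries.
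So each factor in (\ref{eq:vanish}) is a difference of two non-zero monomials
of different degrees. This is a contradiction.
\end{proof}

\section{Homogeneous links with small Betti number}
\label{section:small}

In this section, we prove Theorem \ref{theorem:small} by moving blocks.
Let $C$ be a Seifert circle. Two blocks which contain $C$ are
\textit{interlaced} if some two feet of one alternate on $C$ with some two feet
of the other. By planarity, they then lie on opposite sides of $C$.
The \textit{branch} of a block $B$ at $C$ consists of $B$ and everything which is
connected to $B$ without passing through $C$.

We say that $B$ \textit{straddles} an edge $e=CC'$ if $e$ and $B$ lie on opposite
sides of $C$, and some arc of $C$ contains all the feet of $B$ on $C$,
the foot of $e$ between two of them, and no other foot.
In this case the branch of $B$ is a tangle, two of whose four ends run
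directly to the crossing $e$.
A flype moves this tangle across $e$.
Afterwards $B$ is attached to $C'$, on the side opposite to $e$,
and straddles $e$ there.
The blocks and their signs do not change.

\begin{lemma}\label{lemma:sum}
A connected sum of alternative links is alternative.
\end{lemma}

\begin{proof}
A connected sum of diagrams along Seifert circles $C_1$ and $C_2$ joins the two
spaces to the left of these circles, and also the two spaces to the right.
So it is enough to arrange that there is no crossing in the space to the left of
$C_1$ or in the space to the right of $C_2$.
We create such circles on the chosen components by Reidemeister I moves.
The sign of each new crossing can be chosen to agree with the space in which
it lies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:small}]
We use induction on the number of crossings of a homogeneous diagram $D$ of $L$.

At each Seifert circle, consider the equivalence relation on the blocks
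which is generated by interlacing.
The feet of two different classes do not alternate.
So if there are two or more classes, the feet of one of them are consecutive,
and $D$ is a connected sum of homogeneous diagrams with fewer crossings.
These satisfy the assumption of the theorem, because $\beta$ is additive and
a summand with $\beta=0$ is the unknot.
Then $L$ is alternative by Lemma \ref{lemma:sum}.

We may therefore assume that there is only one class at each circle,
and that $D$ is not alternative.
Then no block is a single edge, so there are at most four blocks.
Moreover, a circle which belongs to more than one block has blocks on both sides.
Some space contains two blocks, so there is a circle $C$ with two blocks
$B_1$ and $B_2$ on one side, which we call the inside.

\medskip
\noindent\textit{Case 1. The only block at $C$ on the outside is a cycle $Z$.}
The space of $Z$ contains no other block. Otherwise one such block would meet $Z$
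in a circle other than $C$, and there would be a fifth block on the other side
of that circle.
Hence every other block which meets $Z$ is interlaced with $Z$.
There are at most three of these blocks, and they are cyclically ordered along $Z$.
A block which is next to an edge of $Z$ in this order straddles that edge.
So by flypes we can distribute the blocks among the circles of $Z$ in any way
which respects their cyclic order.
Among at most three blocks, the positive ones are consecutive.
Move them to one circle of $Z$, and the negative ones to another.
There is at most one block which does not meet $Z$, and it is alone in its space.
The new diagram is alternative.

\medskip
In the remaining cases, the blocks at $C$ on the outside have total Betti number
two. Then $B_1$ and $B_2$ are cycles, $\beta(L)=4$, and all blocks contain $C$.

\medskip
\noindent\textit{Case 2. There is one block $\Theta$ on the outside.}
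Since $b_1(\Theta)=2$, it has at most three feet on $C$.
The cycles $B_1$ and $B_2$ cut off two disjoint arcs of $C$, and each of these
arcs contains a foot of $\Theta$. One of them contains exactly one,
so $B_1$ or $B_2$ straddles an edge of $\Theta$.
After the flype, each space contains at most one block.

\medskip
\noindent\textit{Case 3. There are two cycles on the outside.}
If both are interlaced with both $B_1$ and $B_2$, then the intersection form of
$F(D)$ has rank two. Then $L$ has three components, which is excluded.
So the four blocks form a path under interlacing.
Each end block of this path straddles an edge of its neighbor, because the other
two blocks are interlaced with each other and hence lie on the same side of it.
After these two flypes, each space again contains at most one block.
\end{proof}

A knot of genus $g$ has $\beta=2g$, so Corollary \ref{corollary:genus} follows
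from Theorems \ref{theorem:main} and \ref{theorem:small}.

\section{Almost positive knots which are not pseudo-alternating}
\label{section:almost}

A diagram is \textit{special} if all its crossings lie in one space.
A link is \textit{pseudo-alternating} if it bounds an iterated Murasugi sum,
along Seifert disks, of surfaces $F(D_i)$ where each $D_i$ is a special
alternating diagram \cite{MM}.
We need two known results.

\begin{theorem}[\cite{Trotter}]\label{theorem:Trotter}
Let $V$ and $V'$ be non-singular Seifert matrices of the same knot.
If $|\det V|$ is prime, then $V$ and $V'$ are congruent over $\Z$.
\end{theorem}

\begin{theorem}[\cite{DL}]\label{theorem:DL}
Let $D$ be a diagram which becomes alternating when one crossing is changed,
and suppose that both smoothings of this crossing are reduced alternating diagrams.
Let $u_1$ and $u_2$ be two opposite regions at this crossing.
Let $k$ be the number of other regions of the same checkerboard color which share
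a crossing with each of $u_1$ and $u_2$.
If $k\ne1$, then the first or the last coefficient of the Jones polynomial of $D$
is $\pm(k-1)$.
\end{theorem}

They give an obstruction to being pseudo-alternating as follows.

\begin{lemma}\label{lemma:pseudo}
Let $K$ be a pseudo-alternating knot with a Seifert matrix $V$.
Suppose that $|\det V|$ is prime and that $x^{T}Vx\ne\pm1$ for every integer
vector $x$. Then $K$ is alternating.
\end{lemma}

\begin{proof}
Let $F$ be a Murasugi sum of surfaces $F(D_i)$ as above with $\partial F=K$.
It has a block triangular Seifert matrix $V'$ whose diagonal blocks are Seifert
matrices $V_i$ of the summands.
By Theorem \ref{theorem:top}, $|\det V_i|=I_{G(D_i)}(1)\ge1$.
So $V'$ is non-singular, and it is congruent to $V$ by
Theorem \ref{theorem:Trotter}.

Suppose that two summands are not disks. Since $|\det V'|$ is prime, one of them
has $I_{G(D_i)}=1$ and $b_1(G(D_i))>0$.
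By Example \ref{example:cycle}, $G(D_i)$ has a cycle of length two.
Its class $x$ satisfies $x^{T}V'x=\pm1$, which is a contradiction.
Hence all summands but one are disks, and $F$ is isotopic to some $F(D_i)$.
\end{proof}

Consider the plane graph of a triangular prism, with triangles $A_1A_2A_3$ and
$B_1B_2B_3$ and edges $A_iB_i$. For an integer $p\ge1$, subdivide its edges
into paths of the following lengths.
\[
\begin{array}{ccccccccc}
A_1A_2&A_2A_3&A_3A_1&B_1B_2&B_2B_3&B_3B_1&A_1B_1&A_2B_2&A_3B_3\\ \hline
3&5&2&2&3&3&1&2p&2
\end{array}
\]
Every face has even length, so the graph is bipartite.
Let $E_p$ be the special diagram with this plane Seifert graph in which the
crossing $A_1B_1$ is negative and all other crossings are positive.

\begin{proof}[Proof of Theorem \ref{theorem:almost}]
We first compute the Seifert matrix of $E_p$. Denote the faces by
\[ S=A_1A_3B_3B_1,\quad S'=A_1A_2B_2B_1,\quad S''=A_2A_3B_3B_2,\]
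\[ T=A_1A_2A_3,\quad U=B_1B_2B_3, \]
and orient their boundaries coherently. We use the basis $S,S',T,U$ of $H_1(F(E_p))$.
Since $F(E_p)$ is a checkerboard surface, $-(V+V^{T})$ is the Goeritz form
(see \cite{GL})
\[ Q(x)=\sum_{e}\varepsilon(e)\,x(e)^2, \]
where $\varepsilon(e)$ is the sign of $e$ and $x(e)$ is the coefficient of $e$ in $x$.
The intersection number of two faces is $\pm1$ if they share a path of odd length,
and $0$ otherwise. The odd paths occur between consecutive faces in the cyclic
sequence $S,S',T,S'',U$. The five faces sum to zero in homology, which determines
the signs of these intersection numbers up to one common sign.
Hence, up to transposition,
\[ -V=\begin{pmatrix}
3&0&-1&-1\\
1&p+2&-2&-1\\
-1&-1&5&0\\
-2&-1&0&4
\end{pmatrix}. \]
We have $\det(V-V^{T})=1$ and $\det V=46p+63$.
So $E_p$ represents a knot $K_p$ of genus two, and these knots are distinct.

Next we show that $Q(x)\ge4$ for all $x\ne0$, so that $x^{T}Vx\le-2$.
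Let $k$ be the coefficient of the negative edge in $x$.
If $k=0$, then the support of $x$ contains a cycle of positive edges,
which has length at least $4$.
Suppose that $k\ne0$. The flow $k$ returns through each of the three pairs of paths
\[ \{A_1A_2,A_1A_3\},\qquad\{A_2B_2,A_3B_3\},\qquad\{B_1B_2,B_1B_3\}. \]
All six paths have length at least two. So each pair contributes at least
$2(y^2+y'^2)\ge\max\{k^2,2\}$ to $Q(x)$, where $y$ and $y'$ are integers with $y+y'=k$.
Therefore $Q(x)\ge-k^2+k^2+2+2=4$.

Finally, we apply Theorem \ref{theorem:DL} to the negative crossing.
Changing it gives a special positive diagram, which is alternating.
Both smoothings are reduced, since deleting or contracting the edge $A_1B_1$
produces no bridge and no loop.
The regions $S$ and $S'$ are opposite at this crossing, and each of them shares
a crossing with each of $T$, $U$ and $S''$.
So the Jones polynomial of $K_p$ has an extreme coefficient $\pm2$.
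The extreme coefficients of the Jones polynomial of an alternating knot are $\pm1$
\cite{Thistlethwaite}. Hence $K_p$ is not alternating.

By Lemma \ref{lemma:pseudo}, $K_p$ is not pseudo-alternating whenever $46p+63$ is
prime. This holds for infinitely many $p$ by Dirichlet's theorem.
For such $p$, the knot $K_p$ is not positive by (\ref{eq:classes}),
so it is almost positive.
\end{proof}

The first of these knots is $K_1$, for which $46p+63=109$ and the diagram has
$23$ crossings. In contrast, the diagrams $D(r,N)$ are very large,
because both Lemma \ref{lemma:cycles} and Proposition \ref{proposition:minors}
need the lengths of the cycles to grow quickly.
Our argument does not decide the following.

\medskip
\noindent
\textbf{Problem}. Find the least crossing number of a homogeneous knot which is
not alternative. In particular, is the knot obtained from
Example \ref{example:knot} by taking $n_1=\cdots=n_6=1$ alternative?

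\end{document}
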